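\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem*{theo*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bh}{\mathbf h}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}[1]{\overset{#1}{\subset}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
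\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ind}{\operatorname{ind}}

\title{A short proof of the Bruhat--Tits stratification for basic unramified $\mathrm{GU}(1,n-1)$ Rapoport--Zink spaces at any parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{14.5cm}{\small\textbf{Abstract}: \it We give a new proof of Muller's description of the reduced special fiber of the basic unramified unitary Rapoport--Zink space of signature $(1,n-1)$ at arbitrary parahoric level. It rests on one elementary lemma, which moves a Frobenius-stable lattice along a lattice chain by sums and intersections. This lemma shows that the strata cover the space, with no appeal to the case of maximal level, and it also identifies the fine Deligne--Lusztig varieties in each stratum. The scheme structure of the closed strata comes from a computation of tangent spaces, carried out for all strata at once.}
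\end{center}

\tableofcontents

\section{Introduction}

The work of G\"ortz, He and Nie \cite{GH,GHN19,GHN24} determines when a basic affine Deligne--Lusztig variety is a union of classical Deligne--Lusztig varieties. For a Rapoport--Zink space, this describes the perfection of the special fiber. Descriptions of the reduced scheme itself, in terms of vertex lattices, have been obtained one family at a time. For the unramified unitary group of signature $(1,n-1)$, they are due to Vollaard and Wedhorn \cite{Vol,VW} at hyperspecial level, to Cho \cite{Cho} at maximal parahoric level, and to Muller \cite{Mul25} at arbitrary parahoric level. In this paper we give a short proof of Muller's theorem. We begin by stating it.

\medskip
Let $p>2$ and let $E/F$ be an unramified quadratic extension of $p$-adic fields. Let $\pi$ be a uniformizer of $F$, let $\mathbb F_q$ be its residue field, and put $\kappa=\overline{\mathbb F}_q$. The letter $k$ denotes any algebraically closed field containing $\kappa$. The level is a tuple $\bh=(h_1,\dots,h_m)$ of integers of the same parity with $0\le h_1<\dots<h_m\le n$. We write $\cN$ for the special fiber over $\kappa$ of the Rapoport--Zink space of level $\bh$. Dieudonn\'e theory provides an $n$-dimensional $E/F$-hermitian space $C$, and describes a point $x\in\cN(k)$ as a chain of lattices
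\[
A_m\subset\dots\subset A_1\subset B_1\subset\dots\subset B_m
\]
in a scalar extension of $C$. The group $\mathbb J$ of similitudes of $C$ with unit multiplier acts on $\cN$. We set
\[
h_0=-h_1,\qquad h_{m+1}=2n-h_m,\qquad B_0=A_1,\qquad A_{m+1}=\pi B_m .
\]
Let $I_{\bh}$ be the set $\{0,\dots,m\}$, with $0$ removed if $h_1=0$ and $m$ removed if $h_m=n$. For a lattice $L$, let $\Lambda_L$ be the smallest lattice of $C$ whose scalar extension contains $L$. The \emph{Bruhat--Tits type} of $x$ is
\[
I(x)=\{i\in I_{\bh}\mid \Lambda_{B_i}\subset\pi\Lambda_{A_{i+1}}^\vee\}.
\]

For $j=0,1$, let $\cL_j$ be the set of lattices $\Lambda\subset C$ with $\pi^{j+1}\Lambda^\vee\subset\Lambda\subset\pi^j\Lambda^\vee$. These are the \emph{vertex lattices}, and $t(\Lambda)=[\Lambda:\pi^{j+1}\Lambda^\vee]$ is the \emph{type}. A \emph{Bruhat--Tits index} $(I,\bL)$ consists of a non-empty subset $I\subset I_{\bh}$ and of lattices
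\[
\Lambda_0^i\in\cL_0\ \text{ of type}>h_i\quad(i\in I\setminus\{0\}),\qquad
\Lambda_1^i\in\cL_1\ \text{ of type}>n-h_{i+1}\quad(i\in I\setminus\{m\}).
\]
One requires that the lattices $\Lambda_0^i,\ \pi\Lambda_1^{i\vee}$, listed in this order for increasing $i$, form an increasing chain. We write $(I',\bL')\subset(I,\bL)$ if $I\subset I'$ and every lattice of $\bL$ contains its counterpart in $\bL'$. The \emph{intersection} of two indices is $(I\cup I',\bL'')$, where $\bL''$ is obtained by intersecting the lattices which have a counterpart and keeping the others. It is said to be \emph{defined} if it is again a Bruhat--Tits index.

Each index defines a closed subscheme $\cN_{I,\bL}\subset\cN$ (Definition \ref{def:stratum}), whose points are the chains with $B_i\subset\Lambda_0^i$ and $A_{i+1}\subset\Lambda_1^i$. Removing from it the $\cN_{I',\bL'}$ with $(I',\bL')\subsetneq(I,\bL)$ gives the \emph{Bruhat--Tits stratum} $\cN^0_{I,\bL}$. Finally, let $t_{\min}\in\{0,1\}$ and $t_{\max}\in\{n-1,n\}$ be congruent to $h_1+1$ modulo $2$.

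\begin{theo*}[Muller]\leavevmode
\begin{enumerate}
\item For every $x\in\cN(k)$, the set $I(x)$ is non-empty and $x$ lies in exactly one stratum $\cN^0_{I,\bL}$. Its index is given by $I=I(x)$, $\Lambda_0^i=\Lambda_{B_i}$ and $\Lambda_1^i=\Lambda_{A_{i+1}}$.
\item The scheme $\cN_{I,\bL}$ is isomorphic to the closure $X_{I,\bL}$ of an explicit fine Deligne--Lusztig variety for a product of unitary and general linear groups. It is smooth, projective and irreducible, of dimension
\[
n-\sum_{i\in I\setminus\{0\}}\frac{h_{i+1}+1-t(\Lambda_0^i)}2-\sum_{i\in I\setminus\{m\}}\frac{n-h_i+1-t(\Lambda_1^i)}2 .
\]
\item With the notation of Section \ref{sec:X}, $X_{I,\bL}$ is the disjoint union of the fine Deligne--Lusztig varieties $X_J\{w_\Sigma\}$ with $\Sigma$ admissible. The stratum $\cN^0_{I,\bL}$ is open and dense in $\cN_{I,\bL}$, and corresponds to the union of those for which $\Sigma$ is full.
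\item One has $\cN_{I',\bL'}\subset\cN_{I,\bL}$ if and only if $(I',\bL')\subset(I,\bL)$. Two closed strata meet if and only if the intersection $(I\cup I',\bL'')$ of their indices is defined, and their scheme-theoretic intersection is then $\cN_{I\cup I',\bL''}$.
\item The irreducible components of $\cN_{\mathrm{red}}$ are the $\cN_{\{i\},\bL}$, $i\in I_{\bh}$, listed below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & \text{condition} & \text{dimension} & \text{number of $\mathbb J$-orbits}\\ \hline
i=0 & t(\Lambda_1^0)=n-t_{\min} & n-\frac{h_1+t_{\min}+1}{2} & 1\\
0<i<m & \Lambda_0^i=\pi\Lambda_1^{i\vee} & n-1-\frac{h_{i+1}-h_i}{2} & \frac{h_{i+1}-h_i}{2}\\
i=m & t(\Lambda_0^m)=t_{\max} & \frac{t_{\max}+h_m-1}{2} & 1
\end{array}
\]
\end{enumerate}
\end{theo*}

Our proof is shorter than the existing one in three places.

The first is the ``crucial lemma'' $I(x)\neq\emptyset$. In \cite{Mul25} it is deduced from the case $m=1$, which Cho proves by distinguishing six cases, through a comparison of the number of steps in which the sums of Frobenius translates of the $A_i$ and $B_i$ stabilize. He and Zhou \cite{HZ} have an argument which applies to many families, at the level of a single vertex lattice. We start instead from an \emph{arbitrary} lattice of $C$ and move it along the periodic chain until it fits between two consecutive terms (Lemma \ref{lem:key}). The proof takes a few lines and treats all levels together. The same lemma, applied to a complete flag, replaces the long analysis of the open strata in \cite[\S4.1]{Mul25}.

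The second is the geometry of $X_{I,\bL}$. We define it by incidence conditions and obtain smoothness from a transversality argument. Density of the largest fine Deligne--Lusztig variety then follows by comparing dimensions. We need neither He's closure theorem nor the smoothness criterion for Schubert varieties, and the unitary and linear factors are handled together.

The third is the isomorphism in (2). We define it by the kernel of a map of Lie algebras and check it on tangent vectors, so that windows over imperfect fields are not needed. This also proves that $\cN_{I,\bL}$ is reduced. Our isomorphism differs by a Frobenius twist from the morphism in \cite[\S3.4]{Mul25}, and the twist is necessary: see Remark \ref{rk:twist}.

Several ingredients are borrowed. The statement and the definitions above are Muller's, and the modules $\cY_\Lambda$ below come from \cite{VW}. Periodic lattice chains are those of \cite{RZ}, and the sequel \cite{Mul26} also indexes points and strata periodically. The transversality argument goes back to Deligne and Lusztig \cite[\S1]{DL}. Comparing a stratum with a Deligne--Lusztig variety through Hodge filtrations and tangent spaces is the method of \cite{GY}, \cite{LTXZZ} and \cite{HZ}. Arguments with sublattices of colength one occur in all proofs of crucial lemmas since \cite{Vol}, but we do not know an earlier occurrence of Lemma \ref{lem:key}.

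No earlier result on Bruhat--Tits stratifications is used. Besides the classification of hermitian forms, we rely on the general facts (F1)--(F3) and (DL1)--(DL2) stated in Sections \ref{sec:moduli} and \ref{sec:DL}.

\section{Formal $\cO_F$-modules of signature $(1,n-1)$ and their lattice chains}

\subsection{The moduli space $\cN$}\label{sec:moduli}

Fix a supersingular strict formal $\cO_F$-module $\mathbb X$ over $\kappa$ of relative height $2n$, with an $\cO_E$-action of signature $(1,n-1)$ and an $\cO_E$-linear polarization $\lambda$ whose kernel lies in $\mathbb X[\pi]$ and has order $q^{2h_1}$. A \emph{framed module} over a $\kappa$-scheme $S$ is a strict formal $\cO_F$-module $\cX$ with an $\cO_E$-action and an $\cO_E$-linear quasi-isogeny $\rho:\cX\to\mathbb X_S$. We write $\cX\le\cX'$ if $\rho'^{-1}\rho$ is an isogeny. The dual $\cX^\vee$ is framed by $\lambda^{-1}(\rho^\vee)^{-1}$, and duality reverses $\le$. We write $\pi^{-1}\cX$ for $\cX$ framed by $\pi^{-1}\rho$.

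The set $\cN(S)$ consists of the isomorphism classes of tuples $(\cX^{[i]})_{1\le i\le m}$ of framed modules of signature $(1,n-1)$ such that
\[
\cX^{[m]}\le\dots\le\cX^{[1]}\le\cX^{[1]\vee}\le\dots\le\cX^{[m]\vee}\le\pi^{-1}\cX^{[m]}
\]
and $\cX^{[i]}\to\cX^{[i]\vee}$ has degree $q^{2h_i}$. This is the moduli problem of \cite[\S2.3]{Mul25} on $\kappa$-schemes. We have identified its $m$ framing objects up to isogeny, and omitted the polarizations $\cX^{[i]}\to\cX^{[i]\vee}$, which the framings determine up to $\cO_F^\times$. Put
\[
H=\{\pm h_1,\dots,\pm h_m\}+2n\mathbb Z .
\]
The rules $\cX_{-h_i}=\cX^{[i]}$, $\cX_{h_i}=\cX^{[i]\vee}$ and $\cX_{h+2n}=\pi^{-1}\cX_h$ extend a point of $\cN$ to an increasing chain $(\cX_h)_{h\in H}$ with $\cX_h^\vee=\cX_{-h}$. If $h_1=0$ or $h_m=n$, some terms are defined twice, but the two definitions are related by an isogeny of degree $1$.

Let $\cO_k=W_{\cO_F}(k)\supset\cO_E$, with Frobenius $\sigma$. The covariant relative isocrystal of $\mathbb X_k$ is graded by the action of $\cO_E$, say $\mathbb N=\mathbb N_0\oplus\mathbb N_1$. Its operators $\cF,\cV$ have degree $1$, and $\cF\cV=\cV\cF=\pi$. The polarization gives a non-degenerate alternating form with $\langle\cF x,y\rangle=\langle x,\cV y\rangle^\sigma$, for which $\mathbb N_0$ and $\mathbb N_1$ are isotropic. We write $\dagger$ for dual lattices under this form. Thus $L^\dagger\subset\mathbb N_1$ if $L$ is a lattice of $\mathbb N_0$. We use the following general facts.

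\begin{itemize}
\item[(F1)] The functor $\cN$ is a formal scheme, locally formally of finite type, and closed in the product of $m$ copies of the moduli space of $p$-divisible groups with a quasi-isogeny to $\mathbb X$. Quasi-isogenies lift uniquely along nilpotent thickenings, and being an isogeny is a closed condition. See \cite[Chapter 2, especially 2.9 and 2.16]{RZ} and \cite{Mih}.
\item[(F2)] Over $k$, the Dieudonn\'e functor $\cX\mapsto M$ is fully faithful. It identifies framed modules with graded lattices of $\mathbb N$ stable under $\cF$ and $\cV$. It turns $\le$ into inclusion and duality into $\dagger$, and $\Lie\cX=M/\cV M$. See \cite[3.56]{RZ} and \cite{ACZ}.
\item[(F3)] (Grothendieck--Messing theory.) Let $\cX$ be defined over $\kappa$, let $D=M/\pi M$, and let $\epsilon^2=0$. Deformations of $\cX$ to $\kappa[\epsilon]$ correspond bijectively and linearly to direct summands $\Fil\subset D[\epsilon]=D\otimes\kappa[\epsilon]$ lifting $\cV M/\pi M$. A homomorphism lifts if and only if the induced map on $D[\epsilon]$ respects $\Fil$. The Lie algebra of the deformation is $D[\epsilon]/\Fil$, functorially, and the dual deformation corresponds to the annihilator of $\Fil$. See \cite{ACZ}, \cite[\S3]{KRZ} and the appendix of \cite{Mih}.
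\end{itemize}

Let $\tau=\cV^{-1}\cF$ and $C=\mathbb N_0^\tau$. As $\mathbb X$ is supersingular, $\mathbb N_0=C\otimes_{\cO_E}\cO_k$ and $\tau=1\otimes\sigma^2$. Choose $\delta\in\cO_E^\times$ with $\delta^\sigma=-\delta$. The form $\{x,y\}=\delta\langle x,\cF y\rangle$ on $\mathbb N_0$ satisfies $\{x,y\}^\sigma=\{\tau y,x\}$, so it is hermitian on $C$. From now on, a \emph{lattice} is an $\cO_k$-lattice in $\mathbb N_0$ unless stated otherwise. Put
\[
L^\#=\pi L^\vee=\{x\mid\{x,L\}\subset\pi\cO_k\},\qquad \wt L=\cV L,\qquad v(L)=[L:L^\#].
\]
Here $[L:K]$ is the length of $L/K$, extended additively to all pairs of lattices. We write $K\sub aL$ for an inclusion of index $a$. The symmetry of $\{\cdot,\cdot\}$ and the identity $\{\cF z,y\}=\delta\pi\langle z,y\rangle^\sigma$ give
\[
L^{\#\#}=\tau L,\qquad L^\dagger=\cF^{-1}L^\#=\pi^{-1}\wt{L^\#}.
\]
Comparison with a $\tau$-stable lattice shows that $[\tau L:L]=0$. Hence
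\begin{equation}\label{eq:v}
v(L)-v(K)=2[L:K],\qquad v(L^\#)=-v(L),\qquad v(\pi^{-1}L)=v(L)+2n .
\end{equation}

Write a graded lattice of $\mathbb N$ as $M=A\oplus B^\dagger$, so that $M^\dagger=B\oplus A^\dagger$. It is a Dieudonn\'e module of signature $(1,n-1)$ if and only if $\cF M_1\sub1M_0$ and $\cV M_1\sub1M_0$. As $\cF M_1=B^\#$ and $\cV M_1=\tau^{-1}B^\#$, these conditions read
\begin{equation}\label{eq:sign}
B^\#\sub1A,\qquad A^\#\sub1B .
\end{equation}
If moreover $A\sub hB$, then $v(B)=h+1$ and $v(A)=-h+1$. Applying this to $\mathbb X$ and using \eqref{eq:v}, we find that $v(L)\equiv h_1+1\pmod 2$ for every lattice $L$.

\subsection{Rational lattices and vertex lattices}

A lattice $\Lambda$ is \emph{rational} if $\tau\Lambda=\Lambda$. Since $[\tau\Lambda:\Lambda]=0$, it suffices that $\Lambda\subset\tau\Lambda$. We identify rational lattices with $\cO_E$-lattices in $C$. In our notation, $\cL_0$ consists of the rational $\Lambda$ with $\Lambda^\#\subset\Lambda\subset\pi^{-1}\Lambda^\#$, and $\cL_1=\{\Lambda^\#\mid\Lambda\in\cL_0\}$. The type is $v$ on $\cL_0$ and $v+n$ on $\cL_1$. The next lemma is standard, and is only needed in Section \ref{sec:comp}.

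\begin{lem}\label{lem:vertex}
The types occurring in $\cL_0$ are $t_{\min},t_{\min}+2,\dots,t_{\max}$. The minimal (resp.\ maximal) elements of $\cL_0$ are those of type $t_{\min}$ (resp.\ $t_{\max}$). Two chains in $\cL_0$ with the same types are conjugate under $\mathrm U(C)$.
\end{lem}

\begin{proof}
The space $C$ has an orthogonal basis with norms in $\{1,\pi\}$, so $\cL_0\ne\emptyset$. Let $\Lambda\in\cL_0$ have type $t$. The elements $\Lambda'\subset\Lambda$ of $\cL_0$ correspond to the totally isotropic subspaces $\Lambda'^\#/\Lambda^\#$ of the hermitian space $\Lambda/\Lambda^\#$, of dimension $t$. The elements $\Lambda'\supset\Lambda$ correspond to the totally isotropic subspaces $\Lambda'/\Lambda$ of $\Lambda^\vee/\Lambda$, of dimension $n-t$. A non-degenerate hermitian space over $\mathbb F_{q^2}$ has an isotropic line exactly when its dimension is at least $2$. This proves the first two claims.

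By \cite[\S7]{Jac}, $\Lambda$ has an orthogonal basis with $t$ vectors of norm $1$ and $n-t$ of norm $\pi$. So we may assume that the two chains have the same largest term $\Lambda$. By Witt's theorem, an isometry of $\Lambda/\Lambda^\#$ matches the two isotropic flags. By Hensel's lemma it lifts to the span of the first $t$ basis vectors, and we extend it by the identity on the others.
\end{proof}

\subsection{Points of $\cN$ and the crucial lemma}

\begin{prop}\label{prop:points}
The set $\cN(k)$ is in bijection with the set of increasing chains of lattices $(L_h)_{h\in H}$ such that
\[
L_{h+2n}=\pi^{-1}L_h,\qquad v(L_h)=h+1,\qquad L'_h:=L_{-h}^\#\subset L_h .
\]
The Dieudonn\'e module of $\cX_h$ is $L_h\oplus\pi^{-1}\wt L'_h$. The chain $(L'_h)$ is increasing, and
\begin{equation}\label{eq:special}
L'_h\sub1L_h,\qquad L'_h\subset\tau L_h .
\end{equation}
\end{prop}

\begin{proof}
Let $L_h$ be the part of degree $0$ of the Dieudonn\'e module of $\cX_h$. By duality, the part of degree $1$ is $L_{-h}^\dagger=\pi^{-1}\wt L'_h$. The conditions on $(L_h)$ follow from \eqref{eq:sign} and the sentence after it. Conversely, by \eqref{eq:v} they imply $L'_h\sub1L_h$ and $L_{-h_i}\sub{h_i}L_{h_i}$, so they define a point by (F2). Finally, applying $\#$ to $L_h^\#\subset L_{-h}$ gives $L'_h\subset\tau L_h$.
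\end{proof}

The lattices of the Introduction are $A_i=L_{-h_i}$ and $B_i=L_{h_i}$. Here is our main tool.

\begin{lem}\label{lem:key}
Let $r\ge1$, and let $L_0\subset\dots\subset L_r$ and $L'_0\subset\dots\subset L'_r$ be any lattices such that $L'_a\sub1L_a$ and $L'_a\subset\tau L_a$ for all $a$. Suppose that $L_0\subset\Lambda\subset L'_r$ for some rational $\Lambda$. Then $L_a\subset\Lambda'\subset L'_{a+1}$ for some $a<r$ and some rational $\Lambda'$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. If $\Lambda\cap L_1\subset L'_1$, then
\[
\Lambda\cap L_1=\Lambda\cap L'_1\subset\tau(\Lambda\cap L_1).
\]
So $\Lambda\cap L_1$ is rational, and it lies between $L_0$ and $L'_1$. Otherwise $L_1=(\Lambda\cap L_1)+L'_1$, because $L_1/L'_1$ has length $1$. Then
\[
\Lambda+L_1=\Lambda+L'_1\subset\tau(\Lambda+L_1).
\]
So $\Lambda+L_1$ is rational, and it lies between $L_1$ and $L'_r$. The induction hypothesis applies to it.
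\end{proof}

A \emph{gap} is a pair $g=(g^-,g^+)$ of consecutive elements $g^-<g^+$ of $H$. Gaps are ordered in the obvious way, and are permuted by $g\mapsto-g=(-g^+,-g^-)$ and by $g\mapsto g\pm2n$. A set of gaps stable under these maps is called \emph{symmetric}. The gaps $g_i=(h_i,h_{i+1})$, $i\in I_{\bh}$, form a system of representatives of the orbits.

Given $x\in\cN(k)$, we say that $g$ is \emph{occupied} if $L_{g^-}\subset\Lambda\subset L'_{g^+}$ for some rational $\Lambda$. The second inclusion is equivalent to $L_{-g^+}\subset\Lambda^\#$. Therefore
\begin{equation}\label{eq:occ}
g\text{ is occupied}\iff\Lambda_{L_{g^-}}\subset(\Lambda_{L_{-g^+}})^\# .
\end{equation}
In particular the set $T(x)$ of occupied gaps is symmetric, and $g_i\in T(x)$ if and only if $i\in I(x)$.

\begin{corol}[Crucial lemma]\label{cor:crucial}
For every $x\in\cN(k)$, the set $I(x)$ is non-empty.
\end{corol}

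\begin{proof}
Take any rational lattice $\Lambda$. By periodicity, $L_h\subset\Lambda\subset L'_{h'}$ for $h\ll0\ll h'$. By \eqref{eq:special} and Lemma \ref{lem:key}, some gap between $h$ and $h'$ is occupied.
\end{proof}

\subsection{The sets $\cN_{I,\bL}(k)$}

We rewrite a Bruhat--Tits index $(I,\bL)$ in periodic form. Let $T$ be the union of the orbits of the $g_i$, $i\in I$. Define rational lattices $P_g,Q_g$ for $g\in T$ by
\[
P_{g_i}=\Lambda_0^i\ \ (i\ne0),\qquad P_{-g_i}=\Lambda_1^i\ \ (i\neq m),\qquad P_{g+2n}=\pi^{-1}P_g,\qquad Q_g=P_{-g}^\# .
\]
Each $P_g$ is defined exactly once, since $-g_0=g_0$ and $-g_m=g_m-2n$. The conditions defining an index become
\begin{equation}\label{eq:index}
v(P_g)>g^-,\qquad P_g\subset Q_g\subset P_{g'}\qquad\text{for all }g<g'\text{ in }T.
\end{equation}
Indeed, the inequalities are the conditions on the types. If $R_1,\dots,R_s$ is the list of the $\Lambda_0^i$ and $\pi\Lambda_1^{i\vee}$, the inclusions reduce by duality and periodicity to $R_1^\#\subset R_1\subset\dots\subset R_s\subset\pi^{-1}R_s^\#$. This says that the $R_j$ form a chain in $\cL_0$.

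An index is thus the same thing as a non-empty symmetric set $T$ with a periodic family $(P_g)_{g\in T}$ of rational lattices satisfying \eqref{eq:index}. The relation $(I',\bL')\subset(I,\bL)$ means that $T\subset T'$ and $P'_g\subset P_g$ for $g\in T$. We put
\[
\cN_{I,\bL}(k)=\{x\in\cN(k)\mid L_{g^-}\subset P_g\text{ for all }g\in T\}.
\]

\begin{prop}\label{prop:ind}
Let $x\in\cN(k)$.
\begin{enumerate}
\item Let $T$ be non-empty and symmetric. A periodic family of rational lattices with $L_{g^-}\subset P_g\subset P_{-g}^\#$ for all $g\in T$ is an index, and $T\subset T(x)$.
\item The family $P_g=\Lambda_{L_{g^-}}$, $g\in T(x)$, is an index, which we call $\ind(x)$.
\item One has $x\in\cN_{I,\bL}(k)$ if and only if $\ind(x)\subset(I,\bL)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), applying $\#$ to $L_{-g^+}\subset P_{-g}$ gives
\begin{equation}\label{eq:sandwich}
L_{g^-}\subset P_g\subset Q_g\subset L'_{g^+}\subset L_{g^+}.
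\end{equation}
This implies \eqref{eq:index} and shows that $g$ is occupied. Part (2) follows from (1), \eqref{eq:occ} and Corollary \ref{cor:crucial}. Part (3) follows from (1) and the minimality of $\Lambda_{L_{g^-}}$.
\end{proof}

The gaps in $T$ cut $H$ into finite \emph{blocks}: two consecutive elements $g<g'$ of $T$ bound the block $b=H\cap[g^+,g'^-]$. We put $Q_b=Q_g$ and $P_b=P_{g'}$. Since $g'-2n\le g$, we have
\begin{equation}\label{eq:block}
\pi P_b\subset Q_b\subset P_b,\qquad P_{-b}=Q_b^\#,\qquad Q_{-b}=P_b^\# .
\end{equation}
By \eqref{eq:sandwich}, a point lies in $\cN_{I,\bL}(k)$ if and only if
\begin{equation}\label{eq:inblock}
Q_b\subset L'_h\subset L_h\subset P_b\qquad\text{for all blocks $b$ and all }h\in b .
\end{equation}

\section{The schemes $\cN_{I,\bL}$ and Deligne--Lusztig varieties}

\subsection{The closed subscheme defined by an index}

For a rational lattice $\Lambda$, let $\cY_\Lambda$ be the framed module over $\kappa$ with Dieudonn\'e module
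\[
\Lambda\oplus\pi^{-1}\wt\Lambda=\Lambda\oplus(\Lambda^\#)^\dagger .
\]
Then $\cY_\Lambda^\vee=\cY_{\Lambda^\#}$, and $\Lie\cY_\Lambda=\pi^{-1}\wt\Lambda/\wt\Lambda$ is concentrated in degree $1$. For a framed module $\cX$ over any $\kappa$-scheme, we have
\begin{equation}\label{eq:add}
\cY_\Lambda\le\cX\ \text{ and }\ \cY_{\Lambda'}\le\cX\iff\cY_{\Lambda+\Lambda'}\le\cX .
\end{equation}
To see the direct implication, note that $\Lambda+\Lambda'$ is free over $\cO_E$, so its identity map is the sum of a map into $\Lambda$ and a map into $\Lambda'$. These maps extend to the Dieudonn\'e modules. They express the quasi-isogeny $\cY_{\Lambda+\Lambda'}\to\cX$ as a sum of two homomorphisms. The converse is clear.

\begin{defi}\label{def:stratum}
The subfunctor $\cN_{I,\bL}\subset\cN$ is defined by the conditions $\cX_{g^-}\le\cY_{P_g}$ for all $g\in T$. By duality, it is equivalent to ask that $\cY_{Q_g}\le\cX_{g^+}$ for all $g\in T$.
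\end{defi}

Up to duality and periodicity, these are the conditions of \cite[\S3.1]{Mul25}. By Proposition \ref{prop:points}, the $k$-points form the set $\cN_{I,\bL}(k)$ defined above.

\begin{prop}\label{prop:proj}
The functor $\cN_{I,\bL}$ is a projective $\kappa$-scheme, closed in $\cN$.
\end{prop}

\begin{proof}
We argue as in \cite{VW}. Closedness is (F1). For $h\in b$ we have $\cY_{Q_b}\le\cX_h\le\cY_{P_b}$. So $\cX_h$ is the quotient of $\cY_{Q_b}$ by a finite locally free subgroup of the fixed finite group scheme $\ker(\cY_{Q_b}\to\cY_{P_b})$. Such subgroups are parametrized by a closed subscheme of a finite union of Grassmannians. By (F1), $\cN_{I,\bL}$ is closed in a product of $m$ such schemes.
\end{proof}

\subsection{Deligne--Lusztig varieties}\label{sec:DL}

Let $\mathcal B$ be a finite set with an involution $b\mapsto-b$. A \emph{graded hermitian space} is a non-degenerate hermitian space $V=\bigoplus_{b\in\mathcal B}V_b$ over $\mathbb F_{q^2}$ in which $V_b$ and $V_{b'}$ are orthogonal unless $b'=-b$. It is determined up to isometry by the dimensions $N_b=\dim V_b=N_{-b}$.

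Over a $\kappa$-algebra $R$, we extend the form linearly in the first variable and $q$-linearly in the second. A subbundle $U\subset V_{-b}\otimes R$ then has an orthogonal $U^\perp\subset V_b\otimes R$, which is the annihilator of its Frobenius pullback. Two properties will be used. Over $k$, we have $U^{\perp\perp}=\tau U$, where $\tau=1\otimes\sigma^2$. Over $\kappa[\epsilon]$, since $\epsilon^q=0$, we have
\begin{equation}\label{eq:frob}
U^\perp=(U\bmod\epsilon)^\perp\otimes\kappa[\epsilon].
\end{equation}

The group $\mathbf G=\prod_b\mathrm{GL}(V_b\otimes\kappa)$ has a Frobenius $\Phi$ defined by $(\Phi(\gamma)x,\gamma y)=(x,y)$. Its group of fixed points has a factor $\mathrm U(V_b)$ for each $b=-b$, and a factor $\mathrm{GL}(V_b)$ for each pair $\{b,-b\}$ with $b\ne-b$. The Weyl group is $\mathbf W=\prod_bS_{N_b}$. Its simple reflections are indexed by
\[
\mathbf S=\{(b,a)\mid1\le a<N_b\},\qquad\text{with}\qquad\Phi(b,a)=(-b,N_b-a).
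\]
The Frobenius sends a complete flag $\cG=(\cG_{b,a})_{0\le a\le N_b}$ to the flag $\cG'_{b,a}=\cG_{-b,N_b-a}^\perp$. For $w=(w_b)\in\mathbf W$, the Deligne--Lusztig variety $X(w)$ consists of the flags for which each $V_b\otimes k$ has a basis $(e_j)$ with
\[
\cG_{b,a}=\langle e_1,\dots,e_a\rangle,\qquad\cG'_{b,a}=\langle e_{w_b(1)},\dots,e_{w_b(a)}\rangle\qquad\text{for all }a.
\]
For $J\subset\mathbf S$, let ${}^J\mathbf W$ be the set of $w$ which are shortest in $\mathbf W_Jw$. Explicitly, $w_b^{-1}(a)<w_b^{-1}(a+1)$ for all $(b,a)\in J$. For such $w$, the \emph{fine Deligne--Lusztig variety} $X_J\{w\}$ is the image of $X(w)$ in the partial flag variety $\mathbf G/\mathbf P_J$. We use two general facts.

\begin{itemize}
\item[(DL1)] The variety $X(w)$ is non-empty of dimension $\ell(w)$ \cite[\S1]{DL}. It is irreducible if no proper $\Phi$-stable subset of $\mathbf S$ contains the support of $w$ \cite{BR}.
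\item[(DL2)] The $X_J\{w\}$, $w\in{}^J\mathbf W$, form a partition of $\mathbf G/\mathbf P_J$ into locally closed subsets. This is due to Lusztig and B\'edard, see \cite[\S4]{Lus} and \cite{He}.
\end{itemize}

Below, $[a,c]$ denotes an interval of integers. For $\Sigma\subset[1,N-1]$, let $w_\Sigma\in S_N$ be the product of the transpositions $s_a=(a\ \,a{+}1)$, $a\in\Sigma$, in increasing order from left to right. It has length $\#\Sigma$. A \emph{run} of $\Sigma$ is a maximal interval $[a,c]\subset\Sigma$, and $w_\Sigma$ is the product over the runs of the disjoint cycles $(a\ \,a{+}1\ \cdots\ c{+}1)$. Hence
\begin{equation}\label{eq:w}
w_\Sigma[1,a-1]\subset[1,a]\ \text{ for all }a,\qquad\quad w_\Sigma[1,a]=[1,a]\iff a\notin\Sigma .
\end{equation}

\begin{lem}\label{lem:perm}
Let $D\subset[1,N]$ and $J=[1,N-1]\setminus D$. The elements $w\in{}^JS_N$ such that $w[1,d-1]\subset[1,d]$ for all $d\in D$ are exactly the $w_\Sigma$ such that every run of $\Sigma$ starts in $D$.
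\end{lem}

\begin{proof}
For such a $w$ we show that $w^{-1}(j)\ge j-1$, by induction on $j$. The case $j=1$ is trivial. If $j-1\in D$, this follows from the hypothesis for $d=j-1$. Otherwise $w^{-1}(j)>w^{-1}(j-1)\ge j-2$. So $w(i)\le i+1$ for all $i$. Choosing $w(1),w(2),\dots$ in turn, we count $2^{N-1}$ permutations with this last property. They are therefore the $w_\Sigma$. Finally, $w_\Sigma^{-1}(a)>w_\Sigma^{-1}(a+1)$ exactly when $a$ starts a run. Thus $w_\Sigma\in{}^JS_N$ if and only if all runs start in $D$.
\end{proof}

\subsection{The variety $X_{I,\bL}$}\label{sec:X}

Fix an index. For a block $b$, let $V_b=P_b/Q_b$, the quotient being taken between $\cO_E$-lattices. By \eqref{eq:block}, this is an $\mathbb F_{q^2}$-vector space, and $\{\cdot,\cdot\}$ modulo $\pi$ pairs it perfectly with $V_{-b}$. Multiplication by $\pi$ identifies $V_{b+2n}$ with $V_b$, compatibly with these pairings. Taking for $\mathcal B$ the set of blocks modulo $2n$, we obtain a graded hermitian space $V$.

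For $h\in b$, put $d_h=\frac12(h+1-v(Q_b))$. From \eqref{eq:v}, \eqref{eq:index} and \eqref{eq:block} we get
\[
1\le d_h\le N_b,\qquad d_h+d_{-h}=N_b+1 .
\]
Let $\Fl$ be the variety of families $(U_h)_{h\in H/2n\mathbb Z}$, where $U_h$ is a subspace of dimension $d_h$ of $V_b$ for $h\in b$, increasing along each block. Thus $\Fl=\mathbf G/\mathbf P_J$, where $J$ is the complement in $\mathbf S$ of the pairs $(b,d_h)$, $h\in b$.

\begin{defi}
The closed subscheme $X_{I,\bL}\subset\Fl$ is defined by the conditions
\[
U'_h:=U_{-h}^\perp\subset U_h\qquad\text{for all }h .
\]
A subset $\Sigma\subset\mathbf S$ is \emph{admissible} if, for each $b$, every run of $\{a\mid(b,a)\in\Sigma\}$ starts at some $d_h$ with $h\in b$. It is \emph{full} if $\Sigma\cup\Phi\Sigma=\mathbf S$. We define $w_\Sigma\in\mathbf W$ factor by factor.
\end{defi}

Note that $U'_h$ has dimension $d_h-1$. There is a largest admissible set $\Sigma_{\max}$. It is full, since
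\begin{equation}\label{eq:max}
\Sigma_{\max}=\{(b,a)\in\mathbf S\mid a\ge d_{\min b}\},\qquad\Phi\Sigma_{\max}=\{(b,a)\in\mathbf S\mid a<d_{\max b}\}.
\end{equation}
The block between $g$ and $g'$ contributes $N_b-d_{\min b}=\frac12(v(P_{g'})-g^+-1)$ elements to $\Sigma_{\max}$. Summing over one period gives
\[
e:=\#\Sigma_{\max}=n-\sum_{g\in T/2n\mathbb Z}\frac{g^++1-v(P_g)}2 .
\]
This is the number in part (2) of the Main Theorem.

\begin{prop}\label{prop:X}
The scheme $X_{I,\bL}$ is smooth, projective and irreducible of dimension $e$. It is the disjoint union of the $X_J\{w_\Sigma\}$ with $\Sigma$ admissible, and it is the closure of $X_J\{w_{\Sigma_{\max}}\}$.
\end{prop}

\begin{proof}
Let $\Fl'$ be the flag variety with dimensions $d_h-1$. Let $\mathcal I\subset\Fl\times\Fl'$ be the scheme of pairs $(U,U')$ with $U'_h\subset U_h$ for all $h$. Given $U'$, choose the $U_h$ in each block by decreasing $h$. At the first step $U_h/U'_h$ is any line in $V_b/U'_h$. At each later step it is any line in $U_{h^+}/U'_h$, where $h^+$ is the successor of $h$. So $\mathcal I\to\Fl'$ is a tower of projective bundles, of relative dimension $\sum_b(N_b-d_{\min b})=e$.

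Now $X_{I,\bL}$ is the intersection of $\mathcal I$ with the graph of the morphism $\Fl\to\Fl'$, $U\mapsto(U_{-h}^\perp)_h$. By \eqref{eq:frob}, the tangent space of the graph is $T\Fl\oplus0$, while that of $\mathcal I$ surjects onto $T\Fl'$. The intersection is therefore transversal, and $X_{I,\bL}$ is smooth of pure dimension $e$.

If $U$ is the image of $\cG\in X(w)$, then $U_h=\cG_{b,d_h}$ and $U'_h=\cG'_{b,d_h-1}$. So $U\in X_{I,\bL}$ if and only if $w_b[1,d_h-1]\subset[1,d_h]$ for all $b$ and $h\in b$. The decomposition follows from (DL2) and Lemma \ref{lem:perm}. By (DL1), the pieces with $\Sigma\ne\Sigma_{\max}$ have dimension less than $e$, so $X_J\{w_{\Sigma_{\max}}\}$ is dense. It is irreducible by (DL1), because $\Sigma_{\max}$ is full.
\end{proof}

The $b$-component of $w_{\Sigma_{\max}}$ is $s_ls_{l+1}\cdots s_{N_b-1}$ with $l=d_{\min b}$. So $X_{I,\bL}$ is the variety of \cite[\S3.3]{Mul25}, whose factors correspond to the orbits $\{b,-b\}$ in $\mathcal B$.

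\begin{prop}\label{prop:bij}
The map $r:x\mapsto(L_h/Q_b)_h$ is a bijection $\cN_{I,\bL}(k)\to X_{I,\bL}(k)$, under which $U'_h=L'_h/Q_b$.
\end{prop}

\begin{proof}
Subspaces of dimension $d_h$ of $V_b\otimes k$ correspond to lattices $L_h$ between $Q_b$ and $P_b$ with $v(L_h)=h+1$, and $\perp$ corresponds to $\#$. The inclusions between lattices from different blocks are automatic by \eqref{eq:index}. Now compare Proposition \ref{prop:points} and \eqref{eq:inblock} with the definition of $X_{I,\bL}$.
\end{proof}

\subsection{The isomorphism between $\cN_{I,\bL}$ and $X_{I,\bL}$}

Let $\wt V_b=\cV P_b/\cV Q_b$, and equip $\wt V=\bigoplus_b\wt V_b$ with the form $(\cV x,\cV y)=(x,y)^{\sigma^{-1}}$. This is a graded hermitian space with the same dimensions as $V$. We fix a graded isometry and use it to identify $\wt V$ with $V$. Then $\cV$ induces a $\sigma^{-1}$-linear bijection $\theta$ of $V\otimes k$, which respects the grading and commutes with $\perp$. It therefore permutes the $k$-points of $X_{I,\bL}$, of each $X(w)$, and of each $X_J\{w\}$.

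\begin{theo}\label{thm:iso}
There is an isomorphism $f:\cN_{I,\bL}\to X_{I,\bL}$ given on $k$-points by $\theta\circ r$, that is, by $x\mapsto(\wt L_h/\wt Q_b)_h$.
\end{theo}

\begin{proof}
Write $Z=\cN_{I,\bL}$ and $X=X_{I,\bL}$. For $\xi\in Z(R)$ and $h\in b$, the isogeny $\cY_{Q_b}\to\cX_h$ defines
\[
K_h(\xi)=\ker\big(\Lie(\cY_{Q_b})\otimes R\longrightarrow\Lie(\cX_h)_1\big).
\]
These kernels increase along each block. We drop the subscript $b$ from $P_b$ and $Q_b$.

\emph{Points.} At a $k$-point, the map above is $\pi^{-1}\wt Q/\wt Q\to\pi^{-1}\wt L'_h/\wt L_h$. Since $L_h\subset P\subset\pi^{-1}Q$, its kernel is $\wt L_h/\wt Q$. In particular it has constant rank. On the reduced scheme $Z_{\mathrm{red}}$, the $K_h$ are therefore subbundles whose formation commutes with base change. The conditions defining $X$ hold at all points, hence on $Z_{\mathrm{red}}$. We obtain a morphism $f:Z_{\mathrm{red}}\to X$ inducing $\theta\circ r$. It is proper and bijective by Propositions \ref{prop:proj} and \ref{prop:bij}, so it is a homeomorphism. Thus $Z$ is irreducible of dimension $e$.

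\emph{Tangent vectors.} Let $z\in Z(\kappa)$, and let $\xi\in Z(\kappa[\epsilon])$ lift $z$. By (F3), $\xi$ gives a graded summand $\Fil_h$ for each $h\in H$. Its part of degree $1$ is a summand of rank one
\[
\ell_h\subset(\pi^{-1}\wt L'_h/\wt L'_h)[\epsilon]\qquad\text{lifting}\qquad\wt L_h/\wt L'_h .
\]
Its part of degree $0$ is the annihilator of $\ell_{-h}$, because $\cX_h^\vee=\cX_{-h}$. So the $\ell_h$ determine $\xi$. In degree $1$, the isogenies $\cY_Q\to\cX_h\to\cY_P$ induce the natural maps
\[
(\pi^{-1}\wt Q/\wt Q)[\epsilon]\xrightarrow{\ \alpha\ }(\pi^{-1}\wt L'_h/\wt L'_h)[\epsilon]\xrightarrow{\ \beta\ }(\pi^{-1}\wt P/\wt P)[\epsilon].
\]
The Hodge filtration of $\cY_P$ is zero in degree $1$, so $\ell_h\subset\ker\beta=(\wt P/\wt L'_h)[\epsilon]$. Hence $K_h(\xi)=\alpha^{-1}(\ell_h)$ is the preimage of $\ell_h$ under the surjection
\[
(\wt P/\wt Q)[\epsilon]\longrightarrow(\wt P/\wt L'_h)[\epsilon].
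\]
It follows that $K_h(\xi)$ is a summand of rank $d_h$ of $(\wt P/\wt Q)[\epsilon]$, and that it determines $\ell_h$. It also contains $(\wt L'_h/\wt Q)[\epsilon]$, which equals $K_{-h}(\xi)^\perp$ by \eqref{eq:frob}. Thus $\xi\mapsto(K_h(\xi))_h$ is an injection
\begin{equation}\label{eq:tangent}
T_zZ\hookrightarrow T_{f(z)}X .
\end{equation}
It is linear. Indeed, $\ell_h$ is given by a map $\wt L_h/\wt L'_h\to\wt P/\wt L_h$ depending linearly on $\xi$, and $K_h(\xi)$ is given by the composite of this map with $\wt L_h/\wt Q\to\wt L_h/\wt L'_h$.

\emph{Conclusion.} As $X$ is smooth of dimension $e$, we get $\dim T_zZ\le e=\dim_zZ$ for every $z$. So $Z$ is smooth, and in particular $Z=Z_{\mathrm{red}}$. The map \eqref{eq:tangent} is then the differential of $f$, and it is bijective. Hence $f$ is \'etale and bijective on geometric points, so it is an isomorphism.
\end{proof}

Together with Proposition \ref{prop:X}, this proves part (2) of the Main Theorem.

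\begin{rk}\label{rk:twist}
In \cite[\S3.4]{Mul25}, the morphism asserted to be an isomorphism is the one inducing $r$ on points. However, $r=\theta^{-1}\circ f$, and $\theta^{-1}$ raises suitable coordinates to the $q$-th power. So, with the convention $\Lie\cX=M/\cV M$, that morphism is a universal homeomorphism with zero differential. When $e>0$ it has to be replaced by $f$. G\"ortz and Yu point out the same phenomenon in the Siegel case \cite[\S6]{GY}. The statements of the Main Theorem are not affected.
\end{rk}

\section{The Bruhat--Tits stratification}

\subsection{Open strata and incidence relations}

If $(I',\bL')\subset(I,\bL)$, then $\cN_{I',\bL'}\subset\cN_{I,\bL}$ by Definition \ref{def:stratum}. Moreover each lattice $P'_g$ lies between $Q_b$ and $P_b$ for some block $b$ of $(I,\bL)$, determined by $g$. So there are finitely many such indices $(I',\bL')$, and $\cN^0_{I,\bL}$ is open in $\cN_{I,\bL}$. Proposition \ref{prop:ind} gives
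\begin{equation}\label{eq:open}
\cN^0_{I,\bL}(k)=\{x\in\cN(k)\mid\ind(x)=(I,\bL)\},
\end{equation}
which is part (1) of the Main Theorem. The next statement completes part (3).

\begin{theo}\label{thm:open}
The isomorphism $f$ maps $\cN^0_{I,\bL}$ onto the union of the $X_J\{w_\Sigma\}$ with $\Sigma$ admissible and full. In particular, $\cN^0_{I,\bL}$ is non-empty and dense in $\cN_{I,\bL}$.
\end{theo}

\begin{proof}
As $\theta$ preserves each $X_J\{w_\Sigma\}$, we may work with $r$ instead of $f$. Let $x\in\cN_{I,\bL}(k)$ and $U=r(x)$. Call a subspace rational if it is $\tau$-stable. By \eqref{eq:open}, $x$ lies outside $\cN^0_{I,\bL}$ if and only if a gap inside a block is occupied, or some $P_b$ is larger than $\Lambda_{L_{\max b}}$. Equivalently, for some block $b$ there is a rational subspace $R\subset V_b\otimes k$ such that
\begin{itemize}
\item[(a)] $U_h\subset R\subset U'_{h^+}$ for two consecutive elements $h<h^+$ of $b$, or
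\item[(b)] $U_{\max b}\subset R\ne V_b\otimes k$.
\end{itemize}

Lift $U$ to a complete flag $\cG\in X(w_\Sigma)$ with $\Sigma$ admissible. We apply \eqref{eq:w} to the block $b$, and also to the block $-b$ followed by $\perp$. This gives
\begin{gather}
\cG'_{b,a-1}\subset\cG_{b,a},\qquad\qquad\cG'_{b,a-1}\subset\tau\cG_{b,a},\label{eq:G1}\\
(b,a)\notin\Sigma\iff\cG'_{b,a}=\cG_{b,a},\qquad(b,a)\notin\Phi\Sigma\iff\cG'_{b,a}=\tau\cG_{b,a}.\label{eq:G2}
\end{gather}
So $(b,a)\in\mathbf S$ lies outside $\Sigma\cup\Phi\Sigma$ if and only if $\cG_{b,a}$ is rational and equal to $\cG'_{b,a}$.

Suppose that $\Sigma$ is not full, and take such a pair $(b,a)$. Since $\Sigma_{\max}$ is full, after replacing the pair by $\Phi(b,a)$ if necessary we may assume that $a\ge d_{\min b}$. Then $R=\cG_{b,a}=\cG'_{b,a}$ satisfies (a) if $d_h\le a<d_{h^+}$, and (b) if $a\ge d_{\max b}$.

Suppose now that $\Sigma$ is full. Assume (a). By \eqref{eq:G1}, Lemma \ref{lem:key} applies to the lattices corresponding to $\cG'_{b,a-1}\subset\cG_{b,a}$ for $d_h\le a\le d_{h^+}$. It gives a rational subspace between $\cG_{b,a}$ and $\cG'_{b,a}$ for some $d_h\le a<d_{h^+}$. The three spaces are equal for dimension reasons, which contradicts fullness.

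To exclude (b), let $d_{\max b}\le a<N_b$. By \eqref{eq:max} we have $(b,a)\notin\Phi\Sigma$, hence $(b,a)\in\Sigma$. By \eqref{eq:G1} and \eqref{eq:G2}, $\tau\cG_{b,a}=\cG'_{b,a}$ and $\cG_{b,a}$ are distinct hyperplanes of $\cG_{b,a+1}$. A rational subspace containing $\cG_{b,a}$ therefore contains $\cG_{b,a+1}$. By induction, a rational subspace containing $U_{\max b}$ is all of $V_b\otimes k$.

The last assertion holds because $\Sigma_{\max}$ is full.
\end{proof}

\begin{proof}[Proof of part (4) of the Main Theorem]
Suppose that $\cN_{I',\bL'}\subset\cN_{I,\bL}$. By Theorem \ref{thm:open} and \eqref{eq:open}, there is a point $x$ with $\ind(x)=(I',\bL')$. Proposition \ref{prop:ind}(3) then gives $(I',\bL')\subset(I,\bL)$. The converse was noted above.

In periodic form, the intersection of two indices is the family on $T\cup T'$ with $P''_g=P_g\cap P'_g$ and $Q''_g=Q_g+Q'_g$, undefined terms being omitted. If the two closed strata have a common point, then $L_{g^-}\subset P''_g\subset Q''_g$ at this point, so the family is an index by Proposition \ref{prop:ind}(1). Conversely, if it is an index, then \eqref{eq:add} shows that $\cN_{I,\bL}\cap\cN_{I',\bL'}=\cN_{I\cup I',\bL''}$ as functors. This scheme is non-empty by Theorem \ref{thm:open}.
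\end{proof}

\subsection{The action of $\mathbb J$ and the irreducible components}\label{sec:comp}

An element $\gamma\in\mathbb J$ extends to an automorphism of $\mathbb N$ commuting with $\cF$ and $\cV$, hence to a quasi-isogeny of $\mathbb X$. It acts on $\cN$ by changing the framings, and sends $\cY_\Lambda$ to $\cY_{\gamma\Lambda}$. It thus maps $\cN_{I,\bL}$ onto $\cN_{I,\gamma\bL}$, and likewise for the open strata. By Lemma \ref{lem:vertex}, two indices are conjugate under $\mathbb J$ if and only if they have the same set $I$ and the same types. The stabilizer of an index acts on $\wt V$ by similitudes, and the formula in Theorem \ref{thm:iso} shows that $f$ is equivariant for this action.

\begin{proof}[Proof of part (5) of the Main Theorem]
By part (1), a geometric generic point of an irreducible component of $\cN_{\mathrm{red}}$ lies in some $\cN_{I,\bL}$. This scheme is closed and irreducible, so it equals the component. By part (4), the components correspond bijectively to the maximal indices. Deleting an element of $I$ makes an index larger, so a maximal index has $I=\{i\}$. We now use Lemma \ref{lem:vertex}.

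For $i=0$, the index is a lattice $Q=\pi\Lambda_1^{0\vee}\in\cL_0$ of type less than $h_1$. It is maximal when $Q$ is minimal, that is, of type $t_{\min}$. For $i=m$, the index is a lattice $\Lambda_0^m\in\cL_0$ of type greater than $h_m$, and it is maximal when this type is $t_{\max}$. Each of these cases gives one orbit.

For $0<i<m$, the index is a pair $P=\Lambda_0^i\subset Q=\pi\Lambda_1^{i\vee}$ in $\cL_0$ with $h_i<t(P)\le t(Q)<h_{i+1}$. It grows when $P$ grows or $Q$ shrinks, so it is maximal exactly when $P=Q$. The orbits correspond to the $\frac12(h_{i+1}-h_i)$ possible types $h_i+1,h_i+3,\dots,h_{i+1}-1$.

The dimensions are special cases of the formula in part (2).
\end{proof}

\subsection{Examples}

\subsubsection*{The pieces of a stratum}

For a gap $g$ inside a block $b$, put $\Delta_g=\frac12(g^+-g^-)$. An admissible set $\Sigma$ meets $\{b\}\times[d_{g^-},d_{g^+}-1]$ in an initial segment, of some length $t_g\in[0,\Delta_g]$. The Frobenius maps this interval onto the one attached to $-g$, reversing the order. So $\Sigma$ is full if and only if it contains every $(b,a)\in\mathbf S$ with $a\ge d_{\max b}$ and
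\[
t_g+t_{-g}\ge\Delta_g\qquad\text{for all }g\notin T .
\]
These are the conditions which define the open subvariety in \cite[\S3.3]{Mul25}.

The number of fine Deligne--Lusztig varieties in $\cN^0_{I,\bL}$ is therefore a product over $i\in I_{\bh}\setminus I$. The factor is $\binom{\Delta_{g_i}+2}2$ if $0<i<m$, and $\lfloor\Delta_{g_i}/2\rfloor+1$ if $i\in\{0,m\}$. All strata consist of a single piece exactly when $\bh$ is $(0)$, $(n)$ or $(0,n)$, or when $n=2$ and $\bh=(1)$. The last case should be added to the list in \cite[\S4.1]{Mul25}.

\subsubsection*{Iwahori level}

Here $H=h_1+2\mathbb Z$, so $v(L_h)=v(L'_{h+2})$. The gap $(h,h+2)$ is occupied exactly when $L_h=L'_{h+2}$ is rational. The crucial lemma thus says that some member of every chain is rational and equal to the next $L'$. Each $i\in I_{\bh}$ contributes one orbit of irreducible components, of dimension $n-1$ if $i\in\{0,m\}$ and $n-2$ otherwise.

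\end{document}
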